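\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ind}{\mathbb{I}}
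\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\MP}{Mar\v cenko--Pastur}

\begin{document}

\title[A short proof of the LSD for sample correlation matrices]
{A short proof of the generalized Mar\v cenko--Pastur law
for large sample correlation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\"ornemann and Heiny identified the limiting spectral distribution of the
sample correlation matrix for data with dependent coordinates and a possibly
infinite fourth moment. We give a one-page proof of their theorem. All but a
vanishing fraction of the sample variances are close to one, and a dimension
count then shows that the sample correlation and covariance matrices share
their limiting spectral distribution. The proof needs only two moments and no
lower bound on the population spectrum. With one further estimate, it also
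removes the sparsity assumption when the data come from a single infinite
array. Finally, we shorten the proof of their characterization of the
\MP\ law for i.i.d.\ entries.
\end{abstract}

\maketitle

\section{Introduction}

Pearson's correlation coefficient is the usual scale-free measure of linear
dependence, and many multivariate procedures start from the eigenvalues of the
matrix of these coefficients. Given a $p\times n$ data matrix $\bX$ whose
columns are independent centered observations, the \emph{sample covariance
matrix} and the \emph{sample correlation matrix} are
\[
 \bS=n^{-1}\bX\bX^\top,\qquad
 \bR=\diag(\bS)^{-1/2}\,\bS\,\diag(\bS)^{-1/2}.
\]
We are interested in the limiting spectral distribution (LSD) of $\bR$ when
$p$ and $n$ grow proportionally and the observations have a covariance matrix
$\bT$ with unit diagonal.

\subsection{Related literature}

For $\bS$ the answer is classical. It goes back to Mar\v cenko and Pastur
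\cite{MP}, and Silverstein \cite{Sil} proved it for general $\bT$ under a
second moment condition. The matrix $\bR$ is harder to treat directly, since
the normalization makes the columns dependent.

For $\bT=\bI$ and finite variance, Jiang \cite{Jiang} obtained the \MP\ law
for $\bR$ by comparing the normalized and unnormalized data matrices in
Frobenius norm. Comparisons of the two matrices have also been used for factor
models \cite{Akama} and tensor data \cite{Yuan}. Infinite variance is treated
in \cite{BZ,HY,DHY}, and independent rows with different distributions in
\cite{DFH}. For general $\bT$, El Karoui \cite{EK} and Heiny \cite{Heiny}
deduced the LSD of $\bR$ from that of $\bS$ by proving
\begin{equation}\label{eq:norm}
 \|\diag(\bS)-\bI\|\to0\qquad\text{almost surely}.
\end{equation}
This route requires a finite fourth moment, even when $\bT=\bI$
\cite[Lemma~2]{BY}.

D\"ornemann and Heiny \cite[Theorem~3.1]{DH} lowered the requirement to a
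moment of order $2+\delta$, for $\bT$ with a sparse square root. As
\eqref{eq:norm} is then unavailable, they work with the resolvent of $\bR$
itself. They decouple it from each column, expand the variance of quadratic
forms in the self-normalized columns, and estimate the resulting moments
through Laplace transforms. They also use Tikhomirov's theorem \cite{Tik} on
the smallest singular value. The argument fills Section~5 and Appendices~B
and~C of \cite{DH}, and it is the only proof of their theorem that we know of.

\subsection*{Our contributions}
The comparison with $\bS$ survives the failure of \eqref{eq:norm}, because the
LSD does not notice $o(p)$ exceptional coordinates. The idea of controlling
the diagonal on average is Jiang's. We implement it by counting the
exceptional coordinates, which works for dependent rows.
\begin{itemize}
\item We prove \cite[Theorem~3.1]{DH} in three short steps, under weaker
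assumptions (Theorem~\ref{thm:main}).
\item We show that sparsity can be dropped when the data come from one
infinite array (Theorem~\ref{thm:general}). We have not found this result in
the literature.
\item We reprove the characterization \cite[Theorem~2.1]{DH} for i.i.d.\
entries, without Laplace transforms (Theorem~\ref{thm:iid}).
\end{itemize}

\subsubsection*{Structure of this paper}
Sections~\ref{sec:dep} and~\ref{sec:iid} state the results.
Section~\ref{sec:proof} contains the whole proof of the main theorem.
Sections~\ref{sec:proofgen} and~\ref{sec:proofiid} prove the other two
theorems and are not needed for it. The classical results we quote are stated
in Appendix~\ref{app:tools}, and Appendix~\ref{app:cov} recalls the proof of
the one that concerns $\bS$.

\subsubsection*{Notation}
We write $|v|$ for the Euclidean norm and $\|\bC\|$ for the spectral norm. For
a symmetric $p\times p$ matrix $\bC$, let $F^{\bC}(x)$ be the fraction of its
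eigenvalues in $(-\infty,x]$, and let
$s_{\bC}(z)=p^{-1}\tr(\bC-z\bI)^{-1}$ be the Stieltjes transform of $F^{\bC}$.
The open upper half-plane is $\C^+$, and $\Omega=\C\setminus[0,\infty)$.
Constants implied by $\lesssim$ do not depend on $n$.

\subsection{The model}
For each $n$, let $\bZ=\bZ_n=(Z_{kj})$ be a $p\times n$ matrix of independent
copies of a fixed non-degenerate real random variable $\xi$ with $\E[\xi]=0$.
Unless we say otherwise, the joint distribution of $\bZ_1,\bZ_2,\ldots$ is
arbitrary. Let $\bT=\bT_n$ be non-random and positive semidefinite with
$\diag(\bT)=\bI$, let $\bU=(U_{ik})$ be its symmetric square root, and put
$\bX=\bU\bZ$. Note that
\begin{equation}\label{eq:unit}
 \sum_{k=1}^pU_{ik}^2=T_{ii}=1,\qquad 1\le i\le p.
\end{equation}
Dividing each row of $\bX$ by its Euclidean norm gives a matrix $\bY$ with
$\bR=\bY\bY^\top$. A zero row of $\bX$ is left unchanged.

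\section{The dependent case}\label{sec:dep}

The hypotheses of \cite[Theorem~3.1]{DH} are the following.
\begin{enumerate}[label=(A\arabic*)]
\item The eigenvalues of $\bT_n$ are bounded away from zero, uniformly in $n$.
\item $F^{\bT_n}$ converges weakly to a distribution function $H$.
\item There is a constant $q$ such that, for all $n$, each row (equivalently,
each column) of $\bU$ has at most $q$ nonzero entries.
\item $\E[\xi^2]=1$ and $\E|\xi|^{2+\delta}<\infty$ for some $\delta>0$.
\item $p=p_n$ satisfies $p/n\to\gamma\in(0,\infty)$.
\end{enumerate}
Our main theorem has the same conclusion as theirs, but it uses neither (A1)
nor the moment of order $2+\delta$.

\begin{theorem}\label{thm:main}
Assume {\rm(A2)}, {\rm(A3)}, {\rm(A5)} and $\E[\xi^2]=1$. Then, almost surely,
$F^{\bR}$ converges weakly to the generalized \MP\ law $F^{\gamma,H}$. For
each $z\in\C^+$, the Stieltjes transform $s=s(z)$ of this law is the unique
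solution of
\begin{equation}\label{eq:MP}
 s=\int\frac{dH(\lambda)}{\lambda(1-\gamma-\gamma zs)-z}
\end{equation}
with $\gamma s-(1-\gamma)/z\in\C^+$.
\end{theorem}

\begin{theorem}\label{thm:general}
Suppose that each $\bZ_n$ is the upper left $p\times n$ corner of one infinite
i.i.d.\ array $(Z_{kj})_{k,j\ge1}$. Then Theorem~\ref{thm:main} holds without
{\rm(A3)}.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:general} needs no bound on $\|\bT\|$. It covers banded,
autoregressive and equicorrelation matrices, whose square roots need not be
sparse. Convergence in probability depends only on the law of each $\bZ_n$, so
it holds without (A3) for every joint distribution of the $\bZ_n$.
\end{remark}

\subsection{Strategy of the proof}
For $\vep\in(0,1)$, we count the exceptional sample variances:
\[
 N_n(\vep)=\#\{i\le p:\ |S_{ii}-1|>\vep\}.
\]
Statement \eqref{eq:norm} says that $N_n(\vep)$ is eventually zero. We show
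that $N_n(\vep)=o(p)$ is enough. The mean of $N_n(\vep)$ is $o(p)$ by the law
of large numbers. Sparsity enters only to show that $N_n(\vep)$ stays close to
its mean.

The one random matrix result we use is Silverstein's theorem on $\bS$
(Theorem~\ref{thm:Sil}). It involves no self-normalization, and it plays the
same role here as in the finite fourth moment case.

\section{The i.i.d.\ case}\label{sec:iid}

Here $\bT=\bI$, and $\xi$ need not have any moment beyond the first. Let $\by$
be the first row of $\bY$, and let $\bY_{-1}$ consist of the other rows. For
$z\in\Omega$ define
\[
 \bB(z)=(\bY_{-1}^\top\bY_{-1}-z\bI)^{-1},\qquad
 W_n(z)=\by\bB(z)\by^\top-n^{-1}\tr\bB(z).
\]
The next statement is \cite[Theorem~2.1]{DH}, where $\E|\xi|^{1+\delta}<\infty$
is assumed for some $\delta>0$.

\begin{theorem}\label{thm:iid}
Let $\bT=\bI$ and assume {\rm(A5)}. The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
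\item Almost surely, $F^{\bR}$ converges weakly to the \MP\ law with parameter
$\gamma$.
\item $W_n(z)\to0$ in probability for every $z\in\C^+$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The first lemma is deterministic. It combines the usual proofs of Cauchy's
interlacing theorem and of Ostrowski's theorem on congruent matrices; see
\cite[Chapter~4]{HJ}.

\begin{lemma}\label{lem:compare}
For $\vep\in(0,1)$ and $x\ge0$,
\[
 F^{\bS}\big((1-\vep)x\big)-\frac{N_n(\vep)}p\ \le\ F^{\bR}(x)\ \le\
 F^{\bS}\big((1+\vep)x\big)+\frac{N_n(\vep)}p .
\]
\end{lemma}

\begin{proof}
For symmetric $\bC$, the number $pF^{\bC}(x)$ is the largest dimension of a
subspace on which $v^\top\bC v\le x|v|^2$. Let $\mathcal G$ be the space of all
$v\in\R^p$ such that $v_i=0$ whenever $|S_{ii}-1|>\vep$. Intersecting a
subspace with $\mathcal G$ lowers its dimension by at most $N_n(\vep)$. The map
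$v\mapsto w=\diag(\bS)^{1/2}v$ is a linear bijection of $\mathcal G$, and on
$\mathcal G$ we have
\[
 w^\top\bR w=v^\top\bS v,\qquad (1-\vep)|v|^2\le|w|^2\le(1+\vep)|v|^2 .
\]
Thus $w^\top\bR w\le x|w|^2$ implies $v^\top\bS v\le(1+\vep)x|v|^2$, which
gives the upper bound. Likewise, $v^\top\bS v\le(1-\vep)x|v|^2$ implies
$w^\top\bR w\le x|w|^2$, which gives the lower bound.
\end{proof}

\begin{lemma}\label{lem:mean}
Let $\E[\xi^2]=1$. There are numbers $\eta_n\to0$, depending only on the law
of $\xi$, such that $\E|S_{ii}-1|\le\eta_n$ for all $n$, $p$, $\bT$ and $i$.
\end{lemma}

\begin{proof}
Put $\bQ=n^{-1}\bZ\bZ^\top$, so that $\bS=\bU\bQ\bU$. By \eqref{eq:unit},
\[
 S_{ii}-1=\sum_kU_{ik}^2\,(Q_{kk}-1)+2\sum_{k<l}U_{ik}U_{il}\,Q_{kl}.
\]
The first term has $L^1$ norm at most $\E|Q_{11}-1|$, which tends to zero by
the law of large numbers in $L^1$. The variables $Q_{kl}$, $k<l$, are centered
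and uncorrelated with variance $1/n$. Hence the second term has second moment
$4n^{-1}\sum_{k<l}U_{ik}^2U_{il}^2\le2/n$. Take
$\eta_n=\E|Q_{11}-1|+\sqrt{2/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:mean} and Markov's inequality give
$\E[N_n(\vep)]\le p\eta_n/\vep=o(p)$. The rows of $\bZ$ are independent. By
(A3), replacing one of them alters at most $q$ rows of $\bX$, so it changes
$N_n(\vep)$ by at most $q$. The bounded differences inequality
(Lemma~\ref{lem:McD}) therefore yields
\begin{equation}\label{eq:few}
 N_n(\vep)/p\to0\quad\text{almost surely, for every }\vep\in(0,1).
\end{equation}

By Theorem~\ref{thm:Sil}, $F^{\bS}$ converges weakly to $F=F^{\gamma,H}$ almost
surely. Fix an outcome for which this holds and \eqref{eq:few} holds for all
rational $\vep$. For $x\ge0$, Lemma~\ref{lem:compare} and the portmanteau
theorem give
\[
 F\big(((1-\vep)x)-\big)\le\liminf_{n\to\infty}F^{\bR}(x)
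 \le\limsup_{n\to\infty}F^{\bR}(x)\le F\big((1+\vep)x\big),
\]
where $F(y-)$ is the left limit at $y$. Letting $\vep\downarrow0$ shows that
$F^{\bR}(x)\to F(x)$ at every continuity point $x\ge0$ of $F$. For $x<0$ both
functions vanish.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proofgen}

Assumption (A3) was used only for \eqref{eq:few}. Since
$|u-1|=u+1-2\min(u,1)$, we have
\[
 \frac{\vep N_n(\vep)}p\le\frac1p\sum_{i=1}^p|S_{ii}-1|
 =\frac{\tr\bS}p+1-\frac2p\sum_{i=1}^p\min(S_{ii},1).
\]
So \eqref{eq:few}, and with it Theorem~\ref{thm:general}, follows from the next
two lemmas. Both are stated under the assumptions of that theorem.

\begin{lemma}
Almost surely, $\liminf_{n\to\infty}p^{-1}\sum_i\min(S_{ii},1)\ge1$.
\end{lemma}

\begin{proof}
Fix $m$, and form $r=\lfloor n/m\rfloor$ disjoint blocks of $m$ columns. Let
$V_{ib}$ be the average of $X_{ij}^2$ over the columns $j$ in block $b$. The
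number $(m/n)\sum_b\min(V_{ib},1)$ is at most $S_{ii}$ and at most $1$. Hence
\[
 \frac1p\sum_{i=1}^p\min(S_{ii},1)\ge\frac mn\sum_{b=1}^r\Gamma_b,
 \qquad\Gamma_b=\frac1p\sum_{i=1}^p\min(V_{ib},1).
\]
The $\Gamma_b$ are independent with values in $[0,1]$. Lemma~\ref{lem:mean},
applied with sample size $m$, gives $\E[\Gamma_b]\ge1-\eta_m$. By
Lemma~\ref{lem:McD}, the lower limit in question is almost surely at least
$1-\eta_m$. Now let $m\to\infty$.
\end{proof}

\begin{lemma}
Almost surely, $p^{-1}\tr\bS\to1$.
\end{lemma}

\begin{proof}
Since $\tr\bS=\tr(\bT\bQ)$ and $\diag(\bT)=\bI$,
\[
 \frac{\tr\bS}p=\frac1{np}\sum_{k\le p,\,j\le n}Z_{kj}^2
 +\frac1{np}\sum_{j=1}^nD_j,\qquad D_j=\sum_{k\ne l}T_{kl}Z_{kj}Z_{lj}.
\]
For $c>0$ the index sets $\{k\le cn,\ j\le n\}$ increase with $n$, so the
strong law of large numbers applies along them. Taking rational $c$ on either
side of $\gamma$ shows that the first term tends to $1$ almost surely.

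For the second term we truncate. Choose $K\ge1$ with $p\le Kn$ for all $n$.
Then
\[
 \sum_{k,j\ge1}\P\big(K|Z_{kj}|>\max(k,j)\big)
 \le\sum_{m\ge1}2m\,\P(K|\xi|>m)<\infty .
\]
By the Borel--Cantelli lemma, almost surely all entries of $\bZ_n$ lie in
$[-n,n]$ for large $n$. We may therefore replace $Z_{kj}$ by
$Z_{kj}\ind\{|Z_{kj}|\le n\}$ in $D_j$, and we keep the name $D_j$. Put
$\mu_d=|\E[\xi^d\ind\{|\xi|\le n\}]|$. Then $\mu_d\le n^{d-2}$ for all
$d\ge1$, where the case $d=1$ uses $\E[\xi]=0$.

Let $1\le h\le4$. Expand $\E[D_1^h]$ and group the terms by the pattern of
coincidences among the $2h$ row indices. Since $|T_{kl}|\le1$, a pattern with
$b$ distinct indices of multiplicities $d_1,\dots,d_b$ contributes, in
absolute value, at most
\[
 \prod_{a=1}^b(p\,\mu_{d_a})\lesssim n^{2h-b}.
\]
The constraint $k\ne l$ forces $b\ge2$ and $d_a\le h$. In particular, if $h=4$
and $b=2$, then $d_1=d_2=4$, and the contribution is at most
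$p^2\mu_4^2\lesssim n^4\mu_4$. Thus
\[
 |\E[D_1^h]|\lesssim n^{2h-2}\quad(h=1,2,3),\qquad
 \E[D_1^4]\lesssim n^5+n^4\mu_4 .
\]
Now expand $\E[(\sum_jD_j)^4]$, noting that the $D_j$ are i.i.d. The terms with
exactly $m\ge2$ distinct columns contribute $O(n^m\,n^{8-2m})=O(n^6)$, and
those with one column contribute $n\E[D_1^4]$. Consequently,
\[
 \E\Big[\Big(\frac1{np}\sum_{j=1}^nD_j\Big)^4\Big]
 \lesssim n^{-2}+n^{-3}\,\E\big[\xi^4\ind\{|\xi|\le n\}\big].
\]
The right side is summable in $n$, because
$x^4\sum_{n\ge\max(x,1)}n^{-3}\le2x^2$ for $x\ge0$. Hence
$(np)^{-1}\sum_jD_j\to0$ almost surely.
\end{proof}

\section{Proof of Theorem~\ref{thm:iid}}\label{sec:proofiid}

As in \cite{DH}, the main idea is Yaskov's \cite{Yas}: near equality in
Jensen's inequality forces concentration. We apply it on the negative axis,
where it becomes an exact identity. Fix $t>0$ and put
\[
 a=\by\bB(-t)\by^\top,\qquad b=n^{-1}\tr\bB(-t),\qquad m_n=\E[s_{\bR}(-t)].
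\]
All three lie in $[0,1/t]$, and $W_n(-t)=a-b$.

\subsection{The trace}
We have $\tr(\bY^\top\bY+t\bI)^{-1}=p\,s_{\bR}(-t)+(n-p)/t$. By
\eqref{eq:rankone}, deleting a row of $\bY$ changes this trace by at most
$1/t$. The rows are independent, so Lemma~\ref{lem:McD} gives, almost surely,
\begin{equation}\label{eq:b}
 s_{\bR}(-t)-m_n\to0,\qquad b-\gamma m_n-(1-\gamma)/t\to0 .
\end{equation}

\subsection{The mean of the quadratic form}
Let $\sigma=\E[Y_{11}^2]$ and $\rho=\E[Y_{11}Y_{12}]$. Then
$n\sigma=\P(\by\ne0)\to1$, and, with $0/0=0$,
\[
 \sigma+(n-1)\rho=\frac1n\,\E\Big[\Big(\sum_jY_{1j}\Big)^2\Big]
 =\E\bigg[\frac{(n^{-1}\sum_jZ_{1j})^2}{n^{-1}\sum_jZ_{1j}^2}\bigg]\to0 .
\]
Indeed, the ratio is at most $1$, its numerator tends to $0$ in probability,
and its denominator tends to $\E[\xi^2]\in(0,\infty]$ in probability. Thus
$n\rho\to0$. Now $\by$ is independent of $\bB(-t)$, and
$\E[\by^\top\by]=\sigma\bI+\rho(\mathbf 1\mathbf 1^\top-\bI)$, where
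$\mathbf 1=(1,\dots,1)^\top$. Therefore
\begin{equation}\label{eq:ab}
 |\E[a]-\E[b]|\le\big(|n\sigma-1|+2n|\rho|\big)/t\to0 .
\end{equation}

\subsection{The equivalence}
The Schur complement formula gives $t\,((\bR+t\bI)^{-1})_{11}=1/(1+a)$. As the
rows of $\bY$ are i.i.d., $tm_n=\E[1/(1+a)]$. It follows that
\begin{equation}\label{eq:jensen}
 tm_n(1+\E[a])-1=\E\bigg[\frac{(a-\E[a])^2}{(1+a)(1+\E[a])}\bigg].
\end{equation}
The right side lies between $(1+1/t)^{-2}\Var(a)$ and $\Var(a)$. By
\eqref{eq:b} and \eqref{eq:ab}, the left side equals $\Phi(m_n)+o(1)$, where
\[
 \Phi(m)=\gamma tm^2+(t+1-\gamma)m-1 .
\]
This polynomial has exactly one nonnegative root. By \eqref{eq:MP} with $H$ the
point mass at $1$, continued analytically to $z=-t$, that root is the Stieltjes
transform $s(-t)$ of the \MP\ law. Moreover, $b-\E[a]\to0$ in $L^2$, again by
\eqref{eq:b} and \eqref{eq:ab}. Since all variables are bounded, we conclude
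\begin{equation}\label{eq:equiv}
 m_n\to s(-t)\iff\Var(a)\to0\iff W_n(-t)\to0\text{ in probability}.
\end{equation}

By \eqref{eq:b} and Lemma~\ref{lem:cont}, statement (i) holds if and only if
the first condition in \eqref{eq:equiv} holds for all $t>0$. It remains to see
that (ii) holds if and only if the last one holds for all $t>0$.

The functions $W_n$ are analytic on $\Omega$ and bounded by
$2/\operatorname{dist}(z,[0,\infty))$. Suppose that they tend to zero in
probability on a countable set with an accumulation point in $\Omega$. Then
every subsequence has a further subsequence along which, almost surely, they
tend to zero on that set, and hence on all of $\Omega$ by Vitali's theorem. So
$W_n(z)\to0$ in probability for every $z\in\Omega$. Choosing the countable set
in $\C^+$, or on the negative axis, gives the two implications. \qed

\appendix

\section{Useful results}\label{app:tools}

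\begin{theorem}[Silverstein {\cite[Theorem~1.1]{Sil}}]\label{thm:Sil}
Let $\bT_n$ be non-random and positive semidefinite. Let $\bZ_n$ be a
$p\times n$ matrix of independent copies of $\xi$, where $\E[\xi]=0$ and
$\E[\xi^2]=1$. Assume {\rm(A2)} and {\rm(A5)}. Then, almost surely, the
empirical spectral distribution of
$\bS=n^{-1}\bT_n^{1/2}\bZ_n\bZ_n^\top\bT_n^{1/2}$ converges weakly to a
non-random probability distribution $F^{\gamma,H}$. For $z\in\C^+$, its
Stieltjes transform is the unique solution $s$ of \eqref{eq:MP} with
$\gamma s-(1-\gamma)/z\in\C^+$.
\end{theorem}

\begin{lemma}[McDiarmid \cite{McD}]\label{lem:McD}
Let $f$ be a real function of $m$ independent random elements, and suppose that
replacing any one of them changes $f$ by at most $c$. Then
\[
 \P(|f-\E[f]|\ge u)\le2\exp\big(-2u^2/(mc^2)\big),\qquad u>0.
\]
In particular, for a sequence $f_n$ with $m=O(n)$ and $c=O(1)$, we have
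$(f_n-\E[f_n])/n\to0$ in $L^1$ and, by the Borel--Cantelli lemma, almost
surely.
\end{lemma}

The joint distribution of the $\bZ_n$ plays no role in Theorem~\ref{thm:Sil}.
Indeed, replacing a column of $\bZ_n$ changes $pF^{\bS}(x)$ by at most $2$, so
by Lemma~\ref{lem:McD} the almost sure convergence of $F^{\bS}(x)$ is
equivalent to the convergence of its mean.

The last two facts are standard, and they are used only in
Section~\ref{sec:proofiid} and Appendix~\ref{app:cov}. The first follows from
Helly's selection theorem and the identity theorem.

\begin{lemma}\label{lem:cont}
Let $\nu_n$ be probability measures on $[0,\infty)$. Suppose that
$\int(x+t)^{-1}d\nu_n(x)\to g(t)$ for all rational $t>0$, where $tg(t)\to1$ as
$t\to\infty$. Then $\nu_n$ converges weakly to the unique probability measure
$\nu$ on $[0,\infty)$ with $\int(x+t)^{-1}d\nu(x)=g(t)$ for these $t$.
\end{lemma}

Finally, let $\bC$ be positive semidefinite, $t>0$,
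$\bG_0=(\bC+t\bI)^{-1}$ and $\bG=(\bC+vv^\top+t\bI)^{-1}$. The
Sherman--Morrison formula $\bG_0-\bG=\bG_0vv^\top\bG_0/(1+v^\top\bG_0v)$ gives,
for every matrix $\bA$,
\begin{equation}\label{eq:rankone}
 \bG v=\frac{\bG_0v}{1+v^\top\bG_0v},\qquad
 |\tr(\bA(\bG_0-\bG))|\le\frac{\|\bA\|}t .
\end{equation}

\section{The sample covariance matrix}\label{app:cov}

This appendix is not logically needed. It shows how little of the work lies in
Theorem~\ref{thm:Sil} when $\|\bT\|$ is bounded. That case suffices for
Theorem~\ref{thm:main}, since (A3) and \eqref{eq:unit} give
$\|\bU\|\le\max_i\sum_k|U_{ik}|\le\sqrt q$. The argument is the standard one;
compare \cite{Sil,BZ,YasShort}. As in \cite{DH}, the uniqueness of the solution
of \eqref{eq:MP} in the complex domain is taken from the literature.

Fix $t>0$. Let $\bx=\bU\bz$ be the first column of $\bX$, and put
$\bG=(\bS+t\bI)^{-1}$ and $\bG_0=(\bS-n^{-1}\bx\bx^\top+t\bI)^{-1}$. Let $\bA$
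denote any sequence of non-random real matrices of bounded norm. Treating the
off-diagonal terms in $L^2$ and splitting each $Z_{k1}^2$ at a level $L$, we get
\[
 \E|\bz^\top\bA\bz-\tr\bA|\le\|\bA\|
 \Big(\sqrt{2p}+L\sqrt p+2p\,\E\big[\xi^2\ind\{\xi^2>L\}\big]\Big).
\]
With $L=p^{1/4}$ this is $o(n)\|\bA\|$. By \eqref{eq:rankone} and
Lemma~\ref{lem:McD}, $n^{-1}(\tr(\bA\bG)-\E\tr(\bA\bG))\to0$ almost surely and
in $L^1$. Since $\bG_0$ is independent of $\bz$, these two facts and
\eqref{eq:rankone} give
\[
 n^{-1}\bx^\top\bG_0\bA\bx-n^{-1}\E\tr(\bA\bT\bG)\to0\quad\text{in }L^1.
\]
Put $\theta_n=n^{-1}\E\tr(\bT\bG)$, a bounded nonnegative sequence. The columns
are identically distributed, so \eqref{eq:rankone} yields
\[
 \frac1n\E\tr(\bA\bS\bG)
 =\E\bigg[\frac{n^{-1}\bx^\top\bG_0\bA\bx}{1+n^{-1}\bx^\top\bG_0\bx}\bigg]
 =\frac{\E\tr(\bA\bT\bG)}{n(1+\theta_n)}+o(1).
\]
As $\bS\bG=\bI-t\bG$, this says that $\tr\bA=\E\tr(\bA\bK^{-1}\bG)+o(n)$, where
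$\bK=((1+\theta_n)^{-1}\bT+t\bI)^{-1}$.

The choice $\bA=\bT\bK$ shows that every limit point $\theta$ of $(\theta_n)$
solves
\begin{equation}\label{eq:theta}
 \frac\theta{1+\theta}=\gamma\int\frac{\lambda\,dH(\lambda)}{\lambda+t(1+\theta)} .
\end{equation}
The left side is strictly increasing in $\theta\ge0$ and the right side is
nonincreasing, so $\theta_n$ converges to the unique solution $\theta$. The
choice $\bA=\bK$ then gives, almost surely,
\[
 s_{\bS}(-t)\to g(t):=\int\frac{dH(\lambda)}{\lambda/(1+\theta)+t}.
\]
Since $1\ge tg(t)\ge\int t(\lambda+t)^{-1}dH(\lambda)\to1$ as $t\to\infty$,
Lemma~\ref{lem:cont} shows that $F^{\bS}$ converges weakly almost surely. The
limit is a non-random law whose Stieltjes transform satisfies $s(-t)=g(t)$.

By \eqref{eq:theta}, $1/(1+\theta)=1-\gamma+\gamma tg(t)$, so \eqref{eq:MP}
holds on the negative axis. The function
$\underline s(z)=\gamma s(z)-(1-\gamma)/z$ is the Stieltjes transform of the
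LSD of $n^{-1}\bX^\top\bX$. It therefore maps $\C^+$ into $\C^+$ and omits
$(-\infty,0]$ on $\Omega$. Hence the right side of \eqref{eq:MP}, which equals
$-z^{-1}\int(1+\lambda\underline s(z))^{-1}dH(\lambda)$, is analytic on
$\Omega$. The identity theorem extends \eqref{eq:MP} to $\C^+$.

\end{document}
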